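# Optimal Rates for Steering No-Regret Learners in Unknown Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mediator uses recommendations and nonnegative payments to steer no-regret learners to her optimal extensive-form correlated equilibrium (EFCE). She does not know their utilities and observes only realized trajectories. For square-root regret, Yorulmaz and Başar obtained average payments $\tilde O(T^{-1/8})$ with directness and optimality gaps $\tilde O(T^{-1/4})$. We determine the optimal rates. Payments $O(T^{-a})$ and gaps $O(T^{-c})$, with $a\ge0$ and $c>0$, are achievable in every game if and only if $a\le 1/4$ and $a+c\le 1/2$. Our mediator never resets the learners through contexts, and her per-round payments are bounded independently of $T$. The lower bound holds even with known utilities, full feedback and arbitrary contexts.

## 1. Previous results and what is new

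Zhang et al. [Z+] introduced the steering problem for known games. Zhang, Lin, Chen and Sandholm [ZLCS] treated unknown normal-form games. They approach the optimal value of utility minus payments at rate $T^{-1/4}$, using signals that each carry a separate regret guarantee.

Yorulmaz and Başar [YB] treated unknown extensive-form games under trajectory feedback. Theirs is the best previous result we know for that setting. Their mediator opens a fresh *context*, and hence a fresh learner, for every test. They ask for better rates, smaller payments, and removal of the context assumption.

The table gives the extensive-form rates for $n$ players with square-root regret. The gaps for [Z+] are as tabulated in [YB].

| | Utilities | Feedback | Contexts | Per-round cap | Average payment | Gap |
|---|---|---|---|---|---|---|
| [Z+] | known | full | no | $O(1)$ | $O(T^{-1/4})$ | $O(T^{-1/4})$ |
| [Z+] | known | trajectory | no | $O(T^{1/8})$ | $O(T^{-1/8})$ | $O(T^{-1/4})$ |
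| [YB] | unknown | trajectory | yes | $8nT^{1/8}$ | $\tilde O(T^{-1/8})$ | $\tilde O(T^{-1/4})$ |
| **Here**, any $a\in[0,\frac14]$ | unknown | trajectory | no | $102n$ | $O(T^{-a})$ | $O(T^{a-1/2})$ |

On the negative side, [Z+] show that a bounded total budget does not suffice. They also show that no game-independent per-round cap suffices in their trajectory model. Lin and Chen [LC] prove a loss of $\Omega(\sqrt{\mathrm{Regret}/T})$ for persuasion without payments.

This paper makes four improvements.

1. **Faster rates.** At the gap $T^{-1/4}$ of [YB], payments fall from $T^{-1/8}$ to $T^{-1/4}$. At their payment $T^{-1/8}$, the gap falls to $T^{-3/8}$. Both improve the trajectory-feedback bounds even for known games.
2. **A matching lower bound** along the whole trade-off curve.
3. **No contexts.** Ordinary external regret in the game with recommendations suffices.
4. **Uniform polynomial constants.** The constant in [YB] depends on the number of pure profiles, which can be exponential in the tree size, and on a utility-dependent dual multiplier. Ours is polynomial in the tree size and the inverse of the smallest chance probability of a leaf.

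We build on the compensation payments of [MT, Z+], the coupling and insurance payments of [YB], and the gradient descent on payments of [ZLCS]. The new ingredients of the upper bound are a sharper use of that coupling, an equilibrium relaxation proportional to the probability of disobedience, and a multiscale learning procedure that keeps all players nearly indifferent.

## 2. Model and results

The game is finite and has perfect recall. It has $n$ players, at most $m$ nodes (with $m\ge n$), and leaf set $Z$. Let $p$ be the smallest positive product of chance probabilities along a root-to-leaf path, so $p=1$ if there are no chance moves. Put $\kappa=m/p$.

The mediator knows the game form and her utility $u_0:Z\to[0,1]$. She does not know the players' utilities $u_i:Z\to[0,1]$.

A *plan* $s_i\in S_i$ selects an action at each information set of player $i$. Let $S=\prod_iS_i$. For $f:Z\to\mathbb R$ and a profile $x$ of independent mixed plans, $f(x)$ is the expectation of $f$, and $\pi(x)$ is the law of the leaf.

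Round $t$ follows the steering protocol of [YB].

1. The mediator announces a law $\mu_t\in\Delta(S)$ and payment rules $q_i^t(\bar s,z)\ge0$.
2. Each player selects a mixed *response* $x_i^t$. A response chooses actions using the player's information and the recommendations received so far.
3. The mediator draws $\bar s_t\sim\mu_t$. She reveals its actions as information sets are reached, and stops advising a player who disobeys. She observes the leaf $z_t$ and pays.

By perfect recall, a response acts as a mixed plan once $\bar s$ is fixed. Every plan is also a response, one that ignores advice. Let $d_i$ be the obedient response. We write $f(\mu,x)$ and $\pi(\mu,x)$ for expectations and leaf laws in this protocol.

A law $\mu$ is an EFCE [vSF] if $u_i(\mu,y,d_{-i})\le u_i(\mu,d)$ for all players $i$ and responses $y$. Let $u_0^\star$ be the maximum of $u_0(\mu,d)$ over EFCEs. As in [YB], define
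$$
\mathrm{Pay}_i=\frac1T\sum_t q_i^t(\bar s_t,z_t),\qquad
OG=u_0^\star-\frac1T\sum_tu_0(z_t),
$$
$$
DG=\Big\|\frac1T\sum_t\big(\pi(\mu_t,x^t)-\pi(\mu_t,d)\big)\Big\|_1 .
$$

The one-round regret against a response $y$ is
$$
\mathrm{reg}_i^t(y)=(u_i+q_i^t)(\mu_t,y,x_{-i}^t)-(u_i+q_i^t)(\mu_t,x^t).
$$
Our only behavioral assumption is that, for a known nondecreasing function $R\ge1$,
$$
\sum_{t'\le t}\mathrm{reg}_i^{t'}(y)\le R(t)\qquad\text{for all } i,\ y,\ t\le T. \tag{R}
$$
This is the regret inequality that [YB] assume in their single steering context, required here at every time. Earlier papers include a factor $1+P$ in the bound, where $P$ is the payment cap. Our cap is $102n$, and we absorb this factor into $R$.

**Theorem 1 (upper bound).** Let $\alpha\in(0,1]$ and $\delta\in(0,1/2)$. There is an explicit $\Lambda\le\mathrm{poly}(\kappa,\log(2/\alpha),\log(1/\delta))$ with the following property. Choose $R_0\ge1$ such that $R(t)\le R_0$ for all $t\le\min\{T,\Lambda R_0/\alpha\}$. Put
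$$
\mathcal E=\frac{2nR(T)+\Lambda R_0}{\alpha T},\qquad
\zeta=\sqrt{\frac{\ln((n+1)/\delta)}{2T}} .
$$
There is a mediator with payments in $[0,102n]$ such that, for all utilities and all players satisfying (R), with probability at least $1-2\delta$,
$$
DG\le2\mathcal E,\qquad OG\le\mathcal E+\zeta,\qquad
\mathrm{Pay}_i\le\alpha+102n(\mathcal E+\zeta)\quad\text{for all }i.
$$
These bounds also hold in expectation with $\mathcal E$ replaced by $\mathcal E+\delta$ and $\zeta$ by $0$. Moreover, $\mathbb E[OG]_+\le\mathcal E+\delta+T^{-1/2}$.

For $R(t)=C\sqrt t$, the choice $R_0=C^2\Lambda/\alpha$ is valid and gives
$$
\mathcal E=\frac{2nC}{\alpha\sqrt T}+\frac{C^2\Lambda^2}{\alpha^2T}. \tag{1}
$$
For $\alpha\ge T^{-1/4}$, the second term is of lower order. The leading term depends on the game only through $n$ and $C$.

**Theorem 2 (lower bound).** There is a two-player game with three leaves and no chance moves with the following property. For every $r>0$ and every mediator, the players can behave so that $\mathrm{reg}_i^t(y)\le r$ for all $i,t,y$, while $g=\mathbb E\,OG$ and $Q=\mathbb E(\mathrm{Pay}_1+\mathrm{Pay}_2)$ satisfy $g>0$ and
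$$
Q\ \ge\ \max\Big\{\frac{r(1-g)^2}{g},\ \sqrt r\,(1-g)^{3/2}\Big\}.
$$
This holds even if the mediator knows the utilities, observes strategies, uses contexts, and has no payment cap.

With $r=C/\sqrt T$, these players have regret at most $C\sqrt N$ on every set of $N$ rounds. They therefore satisfy (R), and also its context-wise version.

**Corollary 3 (exact rates).** Let $R(t)=C\sqrt t$ with $C\ge1$, and let $a\ge0$ and $c>0$. The guarantees
$$
\mathbb E\,\mathrm{Pay}_i=O(T^{-a}),\qquad \mathbb E\,DG+\mathbb E[OG]_+=O(T^{-c})
$$
are achievable in every game, against all players satisfying (R), if and only if $a\le1/4$ and $a+c\le1/2$.

*Proof.* For sufficiency, take $\alpha=T^{-a}$ and $\delta=1/T$. By (1), $\mathcal E=O(T^{a-1/2})$, which is both $O(T^{-c})$ and $O(T^{-a})$. For necessity, take $r=C/\sqrt T$ in Theorem 2. Since $g\to0$, we get $Q=\Omega(T^{-1/4})$ and $Qg=\Omega(T^{-1/2})$. ∎

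Theorem 1 also covers other regret bounds with $R(T)\le T$. Taking $R_0=R(T)$, $\alpha=\sqrt{R(T)/T}$ and $\delta=1/T$ bounds the expectations of $\mathrm{Pay}_i$, $DG$ and $OG$ by $\tilde O(\sqrt{R(T)/T})$. By Theorem 2, this is optimal up to logarithms whenever $R(t)/t$ is nonincreasing. This includes the bound $R(t)\equiv C\sqrt T$ used in [ZLCS].

## 3. Steering with bounded payments

Fix a recommended profile $\bar s$. Let $b_i(z)\in\{0,1\}$ indicate that player $i$ deviates from $\bar s_i$ on the path to $z$. Define
$$
b=\max_j b_j,\qquad b_{-i}=\max_{j\ne i}b_j,\qquad \iota_i=b_{-i}\,(3-2b_i),
$$
where an empty maximum is $0$. The *insurance* $\iota_i$ is zero unless an opponent deviates. It is then $3$ if $i$ obeys and $1$ otherwise. Hence $b_{-i}\le\iota_i\le3b$.

For $f:Z\to\mathbb R$, put $\operatorname{osc}f=\max f-\min f$ and define the seminorms
$$
\|f\|_i=\max_{y\in S_i,\ s\in S}|f(y,s_{-i})-f(s)|,\qquad
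[f]_i=\inf_{f=f'+f''}\Big(\operatorname{osc}f'+\frac{\|f''\|_i}{p}\Big).
$$
The first measures how much $f$ affects player $i$'s incentives.

**Lemma 4 (coupling).** Fix $\bar s$ and a profile $x$ of mixed plans, and put $D=b(x)$. There is $h\ge0$ such that the following hold for all players $i$, functions $f$ and plans $y\in S_i$:

(i) $D\le\sum_j b_j(x_j,\bar s_{-j})$.

(ii) $\sum_j[\iota_j(\bar s_j,x_{-j})-\iota_j(x)]\ge h$.

(iii) $|f(\bar s_i,x_{-i})-f(x)-f(\bar s)+f(x_i,\bar s_{-i})|\le2[f]_i\,h$.

(iv) $|f(y,x_{-i})-f(x)-f(y,\bar s_{-i})+f(\bar s)|\le2[f]_i\,\big(b_{-i}(y,x_{-i})+D\big)$.

*Proof.* By averaging, it suffices to treat a pure profile $x=s$. Sample an outcome at every chance node. With these common outcomes, let $z,\bar z,z^j,z_j$ be the leaves reached by
$$
s,\qquad \bar s,\qquad(\bar s_j,s_{-j}),\qquad(s_j,\bar s_{-j}),
$$
respectively. We repeatedly use one fact: if a player does not deviate on the realized path, replacing that player's plan by the recommended plan does not change the leaf.

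Following [YB], define
$$
\mathcal C_j=\{b_j(z)=1,\ b_{-j}(z^j)=1\},\qquad
\mathcal C=\bigcup_j\mathcal C_j,\qquad h=\Pr(\mathcal C).
$$
The paths to $z$ and $z^j$ agree until $j$ first deviates. So if $j$ deviates in $z$ but is not the first player to do so, then $\mathcal C_j$ occurs.

(i) The first player $j$ to deviate in $z$ also deviates in $z_j$.

(ii) If $b_j(z)=0$, then $z^j=z$. Otherwise,
$$
\iota_j(z^j)-\iota_j(z)=3\cdot\mathbf 1_{\mathcal C_j}-b_{-j}(z).
$$
With at most one deviator, the sum over $j$ is $3\cdot\mathbf 1_{\mathcal C}$. With $k\ge2$ deviators, it is at least $3(k-1)-k\ge1$. Take expectations.

(iii) Outside $\mathcal C$ there is at most one deviator. If there is none, all the leaves coincide. If the deviator is $j$, then $z_j=z$, and nobody deviates in $z^j$, so $z^j=\bar z$. For $i\ne j$, we then have $z^i=z$ and $z_i=z^j=\bar z$. In every case,
$$
f(z^i)-f(z)-f(\bar z)+f(z_i)=0\qquad\text{outside }\mathcal C .
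$$
Thus the left side of (iii) is at most $2h\operatorname{osc}f$. It is also at most $2\|f\|_i$, and it vanishes if $h=0$.

The event $\mathcal C_j$ is determined by the leaf $z^j$. Indeed, $b_j(z)=1$ exactly when $s_j$ and $\bar s_j$ disagree at a node on the path to $z^j$. Under a pure profile, every leaf has probability $0$ or at least $p$. So $h>0$ implies $h\ge p$, and the left side of (iii) is at most $2h\|f\|_i/p$. Apply the two bounds to $f'$ and $f''$, respectively.

(iv) Let $z'$ and $z''$ be the leaves reached by $(y,s_{-i})$ and $(y,\bar s_{-i})$. Then $z'=z''$ if $b_{-i}(z')=0$, and $z=\bar z$ if $b(z)=0$. Put $\beta=b_{-i}(y,s_{-i})+b(s)$. The left side of (iv) is at most $\beta\operatorname{osc}f$, and also at most $2\|f\|_i$. Since $\beta$ is $0$ or at least $p$, it is at most $2\beta\|f\|_i/p$. Split $f$ as before. ∎

Parts (ii) and (iii) show that, after summing over players, bounded insurance cancels all interaction between deviations.

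**Lemma 5 (one steering round).** Let $0<\alpha\le1$ and $\xi\ge0$. Suppose that, for all $i$ and all pure responses $y$,
$$
u_i(\mu,y,d_{-i})-u_i(\mu,d)\le\tfrac\alpha2\,b_i(\mu,y,d_{-i})+\xi. \tag{2}
$$
Recommend according to $\mu$ and pay
$$
q_i=\alpha(1-b_i)+4n\,\iota_i . \tag{3}
$$
If $D$ is the probability that someone disobeys, then
$$
\sum_i\mathrm{reg}_i(d_i)\ge\tfrac\alpha2D-n\xi,\qquad \mathbb E\,q_i\le\alpha+12nD .
$$

*Proof.* Condition on $\bar s$ and put $F_i=u_i-\alpha b_i$, so that $[F_i]_i\le2$. By Lemma 4(ii) and (iii), the sum of the conditional regrets is at least
$$
\sum_i\big[F_i(\bar s)-F_i(x_i,\bar s_{-i})\big]-4nh+4nh .
$$
Average over $\bar s$ and apply (2), which extends linearly to mixed responses. The result is at least $\frac\alpha2\sum_ib_i(\mu,x_i,d_{-i})-n\xi$. Lemma 4(i) gives the first claim. The second follows from $\iota_i\le3b$. ∎

A known equilibrium satisfies (2) with $\xi=0$. Summing Lemma 5 over time with $\alpha=T^{-1/4}$ therefore already improves the trajectory-feedback payment rate of [Z+] to $O(T^{-1/4})$, with cap $12n+1$.

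## 4. Learning without contexts

The obstacle to learning is negative regret, as [ZLCS] point out. A player who was strongly rewarded during earlier tests can behave arbitrarily in later tests without violating (R). We prevent this by keeping all players nearly indifferent throughout. The insurance, which itself creates negative regret, shrinks with our uncertainty.

Given $\varepsilon,\delta\in(0,1/2)$ and $R_0\ge1$, set
$$
K=\lceil\log_2(1/\varepsilon)\rceil,\qquad J=nmK,\qquad
\gamma=\frac1{32nm^2J\kappa},\qquad \tau=\frac{\gamma}{112n^2},
$$
$$
A=3nJ\kappa\big(\sqrt m+\sqrt{\ln(J/\delta)}\big),\qquad
B=\Big\lceil\frac{2nR_0}{\tau\gamma}+\Big(\frac{2A}{\tau\gamma}\Big)^2\Big\rceil .
$$
These choices give
$$
nR_0+A\sqrt B\le\tau\gamma B. \tag{4}
$$
Also $B\le\Lambda_0R_0$, where
$$
\Lambda_0=1+\frac{2n}{\tau\gamma}+\Big(\frac{2A}{\tau\gamma}\Big)^2
\le\mathrm{poly}\big(\kappa,\log\tfrac1\varepsilon,\log\tfrac1\delta\big).
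$$

**Theorem 6 (learning).** The procedure below uses payments in $[0,102n]$ and lasts $L\le2nmB/\varepsilon$ rounds. Suppose (R) holds during these rounds and $R(L)\le R_0$. Then, with probability at least $1-\delta$, its outputs $\hat u_i:Z\to[0,1]$ satisfy
$$
\|u_i-\hat u_i\|_i\le\varepsilon\quad\text{for all }i,
\qquad\text{and}\qquad
\sum_{t\le L}\sum_i\mathrm{reg}_i^t(d_i)\ge-B .
$$

For $R(t)=C\sqrt t$, taking $R_0=2nm\Lambda_0C^2/\varepsilon$ gives $L=\tilde O(\mathrm{poly}(\kappa)\,C^2/\varepsilon^2)$. The second conclusion lets us steer afterwards without resetting the learners.

### 4.1 Tests and tolls

For each player $i$, consider the vectors $\pi(y,\bar s_{-i})-\pi(\bar s)\in\mathbb R^Z$, with $y\in S_i$ and $\bar s\in S$. Choose among them a basis of their span of maximum volume. This is a barycentric spanner [AK]: by Cramer's rule, every vector of the family has coefficients in $[-1,1]$ in this basis.

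Call the corresponding triples $(i,y,\bar s)$ the *tests* of $i$. If the span is zero, use one arbitrary test. Each player has at most $m$ tests, and
$$
\|f\|_i\le m\max_{\text{tests }(i,y,\bar s)}|f(y,\bar s_{-i})-f(\bar s)| . \tag{5}
$$
Let $\mathcal Y_i$ be the set of plans $y$ occurring in the tests of $i$, and let $\sigma_i$ be uniform on $\mathcal Y_i$.

Given $\bar s$ and $W>0$, define the box of *tolls*
$$
\mathcal W_i=\{w\in[-W,W]^Z:\ w(z)=0\text{ whenever }b_i(z)=0\}.
$$
The next lemma says that a small toll can reproduce any small incentive.

**Lemma 7.** Let $f:Z\to[-1,1]$ satisfy $\|f\|_i\le\Delta$, and let $W=\min\{2,\kappa\Delta\}$. For every $\bar s$ there is $\theta\in\mathcal W_i$ such that
$$
\theta(y,\bar s_{-i})=f(y,\bar s_{-i})-f(\bar s)\qquad\text{for all }y\in S_i. \tag{6}
$$

*Proof.* Let $V(v)$ be the expectation of $f$ when play starts at node $v$ and follows $\bar s$. Under $(y,\bar s_{-i})$, obedient moves leave $V$ unchanged, and chance moves preserve its expectation. We give one construction for each of the two bounds on $\theta$.

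*The bound $2$.* If $i$ first deviates at node $v$ on the path to $z$, put $\theta(z)=f(z)-V(v)$. If $i$ does not deviate, put $\theta(z)=0$. The value of $V$ at the node of first deviation, or at the leaf if there is none, has expectation $f(\bar s)$. This gives (6), and $|\theta|\le2$.

*The bound $\kappa\Delta$.* We use the performance-difference identity (cf. [KL]). Let $c(v)$ be the product of the chance probabilities leading to $v$ if the opponents' actions on that path agree with $\bar s_{-i}$, and let $c(v)=0$ otherwise. For an information set $I$ of $i$ and an action $a$, define
$$
c(I)=\sum_{v\in I}c(v),\qquad
\phi(I,a)=\frac1{c(I)}\sum_{v\in I}c(v)\big(V(va)-V(v)\big).
$$
Set $\phi(I,a)=0$ if $c(I)=0$. Let $\theta(z)$ be the sum of $\phi(I,a)$ over the moves of $i$ on the path to $z$. Since $\phi(I,\bar s_i(I))=0$, the function $\theta$ vanishes where $b_i=0$.

By perfect recall, under $(y,\bar s_{-i})$ either every $v\in I$ is reached with probability $c(v)$, or $I$ is not reached. So $\theta(y,\bar s_{-i})$ is the expected total change of $V$ at the moves of $i$. Telescoping gives (6).

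To bound $\phi(I,a)$, let $y$ take the actions leading to $I$ and follow $\bar s_i$ elsewhere. Obtain $y'$ by changing its action at $I$ to $a$. By perfect recall, both plans follow $\bar s_i$ below $I$. Therefore
$$
c(I)\phi(I,a)=f(y',\bar s_{-i})-f(y,\bar s_{-i}).
$$
A positive $c(I)$ is at least $p$. Hence $|\phi|\le\Delta/p$ and $|\theta|\le m\Delta/p=\kappa\Delta$. ∎

### 4.2 The procedure

Start with $\hat u_i=0$. Run one *stage* for each $\Delta=1,\frac12,\dots,2^{1-K}$, with
$$
W=\min\{2,\kappa\Delta\},\qquad \ell=B/\Delta,\qquad \eta=W\sqrt{m/\ell}.
$$
A stage contains one *block* of $\ell$ rounds for each test $(k,y,\bar s)$ of each player $k$.

1. At the start of the block, set every player's toll $w_i$ to zero.
2. In each round, recommend $\bar s$ and pay every player $i$
$$
q_i^t=4-\hat u_i-w_i^t-\gamma Wb_i+16nW\iota_i . \tag{7}
$$
3. After observing $z_t$, update every toll by
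$$
w_i^{t+1}=\mathrm{Proj}_{\mathcal W_i}\Big(w_i^t+\eta\big(\mathbf 1_{z_t}-\tau\,\pi(\sigma_i,\bar s_{-i})\big)\Big),
$$
where $\mathbf 1_{z_t}$ is the unit vector at $z_t$ and the projection is Euclidean.
4. Let $\bar w_k$ be player $k$'s average toll in the block. Record
$$
\hat u_k(y,\bar s_{-k})-\hat u_k(\bar s)+\bar w_k(y,\bar s_{-k})
$$
as the estimate of $u_k(y,\bar s_{-k})-u_k(\bar s)$.

At the end of the stage, replace each $\hat u_i$ by any vector in $[0,1]^Z$ whose test values match this stage's estimates for $i$ within $\Delta/(4m)$. If there is no such vector, leave $\hat u_i$ unchanged.

Since $W\le2$ and $\gamma W\le1$, the payments (7) lie in $[0,6+96n]\subseteq[0,102n]$. There are at most $J$ blocks. Their total length is at most $nmB(2^K-1)\le2nmB/\varepsilon$.

### 4.3 Proof of Theorem 6

We maintain the invariant
$$
\|u_i-\hat u_i\|_i\le\Delta\qquad\text{for all }i\text{ during stage }\Delta. \tag{8}
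$$
It holds initially. In a block where it holds, Lemma 7 gives $\theta_i\in\mathcal W_i$ representing $u_i-\hat u_i$. This toll is determined by the history at the start of the block. Put $e_i^t=\theta_i-w_i^t$, and let $D_t$ be the conditional probability of disobedience in round $t$. The recommendation is deterministic, so we regard $x^t$ as a profile of mixed plans.

**Step 1: two regret inequalities.** Player $i$'s total payoff is $4+F_i+16nW\iota_i$, where
$$
F_i=(u_i-\hat u_i)-w_i^t-\gamma Wb_i .
$$
The three terms have $[\cdot]_i$-seminorm at most $W$, $2W$ and $W$. For the first term, this follows from $\min\{2,\Delta/p\}\le W$. Thus $[F_i]_i\le4W$. By (6), for every mixed plan $y$,
$$
F_i(y,\bar s_{-i})-F_i(\bar s)=e_i^t(y,\bar s_{-i})-\gamma W\,b_i(y,\bar s_{-i}). \tag{9}
$$
Lemma 4(i)–(iii) and (9) give
$$
\sum_i\mathrm{reg}_i^t(d_i)\ge\gamma WD_t-\sum_ie_i^t(x_i^t,\bar s_{-i})-8nWh+16nWh .
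$$
The function $e_i^t$ vanishes when $i$ obeys and has oscillation at most $4W$. Applying Lemma 4(iii) to it gives $e_i^t(x_i^t,\bar s_{-i})\le e_i^t(x^t)+8Wh$. Therefore
$$
\sum_i\mathrm{reg}_i^t(d_i)\ge\gamma WD_t-\sum_ie_i^t(x^t). \tag{10}
$$

Now fix a plan $y$ and put $\beta=b_{-i}(y,x^t_{-i})$. Lemma 4(iv), equation (9) and $b_{-i}\le\iota_i\le3b$ give
$$
\begin{aligned}
\mathrm{reg}_i^t(y)&\ge e_i^t(y,\bar s_{-i})-\gamma W-8W(\beta+D_t)+16nW(\beta-3D_t)\\
&\ge e_i^t(y,\bar s_{-i})-\gamma W-56nWD_t .
\end{aligned}\tag{11}
$$

**Step 2: the toll updates.** The updates are online gradient descent [Zi]. Write $g_i^t=\mathbf 1_{z_t}-\tau\pi(\sigma_i,\bar s_{-i})$, so that $\|g_i^t\|_2^2\le2$. Projection is nonexpansive, so
$$
\|e_i^{t+1}\|_2^2\le\|e_i^t\|_2^2-2\eta\langle e_i^t,g_i^t\rangle+2\eta^2 .
$$
Summing over the block,
$$
\sum_t\big[e_i^t(z_t)-\tau e_i^t(\sigma_i,\bar s_{-i})\big]\le\frac{mW^2}{2\eta}+\eta\ell=\tfrac32W\sqrt{m\ell}.
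$$
The variable $\sum_ie_i^t(z_t)$ lies in $[-2nW,2nW]$ and has conditional mean $\sum_ie_i^t(x^t)$. By the Azuma–Hoeffding inequality, with conditional probability at least $1-\delta/J$,
$$
\sum_{t\in\text{block}}\sum_i\big[e_i^t(x^t)-\tau e_i^t(\sigma_i,\bar s_{-i})\big]
\le3nW\sqrt\ell\,\big(\sqrt m+\sqrt{\ln(J/\delta)}\big)\le\frac{A\sqrt B}{J}. \tag{12}
$$
The last step uses $W\sqrt\ell\le\kappa\sqrt{\Delta B}\le\kappa\sqrt B$.

By a union bound, with probability at least $1-\delta$, inequality (12) holds in every block that starts with (8) true. We work on this event from now on.

**Step 3: cumulative errors stay in a short interval.** Consider any initial sequence of complete blocks in which (8) holds. It may span several stages, so write $W_t$ and $\bar s^t$ for the values in round $t$. Summing over its rounds, define
$$
G_i(y)=\sum_te_i^t(y,\bar s^t_{-i}),\qquad
\tilde D=\sum_tW_tD_t,\qquad
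U=\max\Big\{0,\ \max_{i,\ y\in\mathcal Y_i}G_i(y)\Big\}.
$$
From (R), (10) and (12),
$$
nR_0\ \ge\ \sum_t\sum_i\mathrm{reg}_i^t(d_i)\ \ge\ \gamma\tilde D-\tau\sum_iG_i(\sigma_i)-A\sqrt B. \tag{13}
$$
Each block has $W\ell\le\kappa B$. So (R) and (11) give
$$
U\le R_0+\gamma J\kappa B+56n\tilde D. \tag{14}
$$

By (4) and (13), $\gamma\tilde D\le\tau\gamma B+\tau nU$. The choice of $\tau$ turns this into $56n\tilde D\le\gamma B/2+U/2$. Also $R_0\le\gamma B/2$ by (4). Substituting both into (14),
$$
U\le 2\gamma B+2\gamma J\kappa B\le4\gamma J\kappa B=\frac{B}{8nm^2}=:U^\star .
$$

In the other direction, (4), (13) and $\tilde D\ge0$ give $\sum_iG_i(\sigma_i)\ge-\gamma B\ge-U^\star$. Hence
$$
\sum_i\frac1{|\mathcal Y_i|}\sum_{y\in\mathcal Y_i}\big(U^\star-G_i(y)\big)\le(n+1)U^\star\le2nU^\star .
$$
Every summand is nonnegative, $|\mathcal Y_i|\le m$, and $2nmU^\star=B/(4m)$. Therefore
$$
G_i(y)\in\Big[U^\star-\frac B{4m},\ U^\star\Big]\qquad\text{for all }i\text{ and }y\in\mathcal Y_i. \tag{15}
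$$
This also holds for the empty sequence of blocks.

**Step 4: the error halves.** Suppose (8) has held up to and including the current stage. Apply (15) just before and just after the block of a test $(k,y,\bar s)$. Subtracting and dividing by $\ell$ gives
$$
\big|(\theta_k-\bar w_k)(y,\bar s_{-k})\big|\le\frac{B}{4m\ell}=\frac{\Delta}{4m}.
$$
By (6), the left side is the error of the recorded estimate.

So the true $u_i$ is feasible in the end-of-stage update. The new $\hat u_i$ therefore agrees with $u_i$ on every test within $\Delta/(2m)$. By (5), $\|u_i-\hat u_i\|_i\le\Delta/2$. This proves (8) by induction, and the final error is at most $2^{-K}\le\varepsilon$.

Finally, apply (13) to all the blocks:
$$
\sum_{t\le L}\sum_i\mathrm{reg}_i^t(d_i)\ge-\tau nU^\star-A\sqrt B\ge-B. \qquad∎
$$

## 5. Proof of Theorem 1

Put $\varepsilon=\alpha p/4$ and $\Lambda=10n\kappa\Lambda_0$. If $\Lambda R_0/\alpha\ge T$, then $\mathcal E\ge1$, and a mediator who pays nothing satisfies the theorem. Otherwise, run the learning procedure. It lasts
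$$
L\le8n\kappa B/\alpha\le\Lambda R_0/\alpha
$$
rounds, so $R(L)\le R_0$. Work on the success event of Theorem 6.

**The recommendation law.** Let $\mu^\circ$ maximize $u_0(\mu,d)$ over $\mu\in\Delta(S)$, subject to the linear constraints
$$
\hat u_i(\mu,y,d_{-i})-\hat u_i(\mu,d)-\tfrac\alpha4\,b_i(\mu,y,d_{-i})\le0
\quad\text{for all }i\text{ and pure responses }y. \tag{16}
$$
This program is always feasible, since every EFCE of $\hat u$ satisfies (16).

Let $f=u_i-\hat u_i$, and fix $\bar s$ and a plan $s_i$. The difference $f(s_i,\bar s_{-i})-f(\bar s)$ has absolute value at most $\varepsilon$. It vanishes if $b_i(s_i,\bar s_{-i})=0$, and otherwise $b_i(s_i,\bar s_{-i})\ge p$. Since $\varepsilon/p=\alpha/4$, averaging over $\bar s$ gives, for every $\mu$ and every response $y$,
$$
|f(\mu,y,d_{-i})-f(\mu,d)|\le\tfrac\alpha4\,b_i(\mu,y,d_{-i}). \tag{17}
$$
This has two consequences.

- Every true EFCE satisfies (16), so $u_0(\mu^\circ,d)\ge u_0^\star$.
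- The law $\mu^\circ$ satisfies (2) with $\xi=0$.

**Steering.** In all remaining rounds, use $\mu^\circ$ and the payments (3). By Lemma 5, (R) and Theorem 6,
$$
\frac\alpha2\sum_{t>L}D_t\le\sum_{t\le T}\sum_i\mathrm{reg}_i^t(d_i)-\sum_{t\le L}\sum_i\mathrm{reg}_i^t(d_i)\le nR(T)+B .
$$
Therefore
$$
L+\sum_{t>L}D_t\le\frac{2nR(T)+2B+8n\kappa B}{\alpha}\le\mathcal ET. \tag{18}
$$

Actual and obedient play can be coupled to agree unless someone disobeys. In a steering round, their leaf laws are thus within $2D_t$ in $\ell_1$. The mediator's conditional expected utility is at least $u_0^\star-D_t$, and each conditional expected payment is at most $\alpha+12nD_t$.

A learning round contributes at most $2$ to the $\ell_1$ distance, $1$ to the utility shortfall, and $102n$ to each payment. By (18), $DG\le2\mathcal E$, the average conditional shortfall is at most $\mathcal E$, and each average conditional payment is at most $\alpha+102n\mathcal E$.

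Azuma–Hoeffding for the mediator's utility and the $n$ payments, with total failure probability $\delta$, gives the high-probability bounds. For the expectations, use the trivial bounds on the failure event of Theorem 6. The martingale part of $OG$ has second moment at most $1/T$, which gives the bound on $\mathbb E[OG]_+$. ∎

The concentration estimates above do not use (R). If (R) holds only with probability $1-\delta'$, as for bandit learners, the failure probability increases by at most $\delta'$.

### Computing the equilibrium online

The algorithm of [YB] takes regret-minimization steps during play instead of solving a linear program. We can do the same.

**Proposition 8.** The solution of (16) can be replaced by one constraint check and one multiplicative-weights update on $\Delta(S)$ per steering round. This increases $\mathcal E$ by $O(n\sqrt{m/T}/\alpha)$, so the rates of Corollary 3 are unchanged.

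*Proof.* We use Polyak's switching rule [Po]. Run multiplicative weights for $N$ steps with tolerance $\xi=3\sqrt{m/N}$. If the current law violates a constraint (16) by more than $\xi$, use the negative of that constraint's coefficient vector as the reward. Otherwise, use the objective vector.

Rewards lie in an interval of length $3$, and $\ln|S|\le m$. So the regret against $\mu^\circ$ is at most $3\sqrt{Nm/2}<\xi N$ [CL, Theorem 2.2]. Each constraint step contributes more than $\xi$ to this regret. Some objective step must therefore contribute less than $\xi$. The best law among the objective steps violates (16) by at most $\xi$ and has value at least $u_0(\mu^\circ,d)-\xi$.

Perform runs of lengths $1,2,4,\dots$, one step per round. Recommend the output of the last completed run, or an arbitrary law in the first round. The tolerance in the $j$-th steering round is $\xi_j=O(\sqrt{m/j})$, so $\sum_j\xi_j=O(\sqrt{mT})$. By (17), Lemma 5 applies with $\xi=\xi_j$. The proof of Theorem 1 then goes through with $\mathcal E$ increased by $(1+2n/\alpha)T^{-1}\sum_j\xi_j$. ∎

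## 6. Proof of Theorem 2

Player 1 chooses Out or In. After In, player 2 chooses Fight or Yield.

| Leaf | $u_0$ | $u_1$ | $u_2$ |
|---|---|---|---|
| Out | 1 | 0 | 0 |
| In, Fight | 0 | 0 | 0 |
| In, Yield | 0 | 1 | 1 |

The profile (Out, Fight) is a Nash equilibrium, so $u_0^\star=1$. The expected optimality gap is therefore the average probability of In.

As in the lower bound of [LC], the players will approximately best respond in each round. Fix one round's recommendation law and payments, and suppress the law from the notation. Put $v_i=u_i+q_i$. We write In and Yield for the responses that always take these actions.

**The players' behavior.** For mixed responses $x'$ of player 1 and $x_2$ of player 2, define
$$
\lambda=\frac{r}{r+q_1(x',x_2)}\in(0,1],\qquad x_1=(1-\lambda)x'+\lambda\,\mathrm{In}.
$$
The response $x_1$ is continuous in $(x',x_2)$. By Kakutani's theorem, there is a pair $(x',x_2)$ such that $x'$ is a best response to $x_2$ and $x_2$ is a best response to $x_1$. The players play $x=(x_1,x_2)$.

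Player 2 has no positive regret. For player 1, we have $u_1(\mathrm{In},x_2)\ge u_1(x',x_2)$ and $q_1\ge0$. Player 1's regret against any response is thus at most
$$
\lambda\big[v_1(x',x_2)-v_1(\mathrm{In},x_2)\big]\le\lambda\,q_1(x',x_2)=r(1-\lambda)\le r .
$$

Let $e\ge\lambda$ be the probability of In under $x$, and let $\bar q=q_1(x)+q_2(x)$.

**The cost of making entry rare.** Since $q_1(x',x_2)=r(1-\lambda)/\lambda$,
$$
\bar q\ge(1-\lambda)\,q_1(x',x_2)=\frac{r(1-\lambda)^2}{\lambda}\ge\frac{r(1-e)^2}{e}. \tag{19}
$$
The last step holds because $(1-s)^2/s$ is decreasing on $(0,1]$.

**The cost of sustaining the threat.** Let $\varphi$ be the probability of Fight under $(\mathrm{In},x_2)$. Player 2 does not gain by switching to Yield, so
$$
q_2(x)\ge\Pr\nolimits_x(\text{In, Fight})\ge\lambda\varphi .
$$
The response $x_1$ is a mixture of In and a best response, so
$$
e+q_1(x)\ge v_1(x)\ge v_1(\mathrm{In},x_2)\ge1-\varphi .
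$$
Together these give $\bar q\ge\lambda\big(q_1(x)+\varphi\big)\ge\lambda(1-e)$. Multiplying by $\bar q\ge r(1-\lambda)^2/\lambda$ from (19),
$$
\bar q^{\,2}\ge r(1-\lambda)^2(1-e)\ge r(1-e)^3. \tag{20}
$$

The functions $(1-e)^2/e$ and $(1-e)^{3/2}$ are convex on $(0,1]$. Average (19) and the square root of (20) over rounds and histories. Jensen's inequality gives the theorem. The argument places no restriction on what the mediator knows, observes or announces between rounds. ∎

The proof uses only that expected payments are nonnegative, continuous in the strategy profile, and affine in the recipient's own strategy. It therefore also covers the strategy-dependent payments of [Z+] and the $2\times2$ normal form of this game. In particular, the $T^{-1/4}$ rates of [Z+] for normal-form and full-feedback steering are optimal. So is the $T^{-1/4}$ rate of [ZLCS] for utility minus payments, because $g+Q=\Omega(\sqrt r)$ for $r\le1$.

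## 7. Scope

The optimality statements concern the dependence on $T$, in the worst case over games and over behavior satisfying the regret bound. Particular games or learning algorithms may be easier to steer. The polynomial $\Lambda$ is not optimized, and $p$ can be smaller than the information-set reach probability used in [YB]. As in [YB], the horizon is used to tune the parameters. We do not claim polynomial running time: choosing the tests and optimizing over $\Delta(S)$ may take time exponential in the tree size.

## References

[AK] B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *Journal of Computer and System Sciences* 74, 2008.

[CL] N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games.* Cambridge University Press, 2006.

[KL] S. Kakade and J. Langford. Approximately optimal approximate reinforcement learning. ICML 2002.

[LC] T. Lin and Y. Chen. Generalized principal-agent problem with a learning agent. ICLR 2025. arXiv:2402.09721.

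[MT] D. Monderer and M. Tennenholtz. k-Implementation. *Journal of Artificial Intelligence Research* 21, 2004.

[Po] B. T. Polyak. A general method for solving extremal problems. *Soviet Mathematics Doklady* 8, 1967.

[vSF] B. von Stengel and F. Forges. Extensive-form correlated equilibrium: definition and computational complexity. *Mathematics of Operations Research* 33, 2008.

[YB] A. E. Yorulmaz and T. Başar. Learning and steering in incomplete-information games. arXiv:2611.07589, 2026.

[Z+] B. H. Zhang, G. Farina, I. Anagnostides, F. Cacciamani, S. McAleer, A. Haupt, A. Celli, N. Gatti, V. Conitzer and T. Sandholm. Steering no-regret learners to a desired equilibrium. EC 2024. arXiv:2306.05221.

[ZLCS] B. H. Zhang, T. Lin, Y. Chen and T. Sandholm. Learning a game by paying the agents. ICLR 2026. arXiv:2503.01976.

[Zi] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
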